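\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\AW}{\operatorname{AW}}
\newcommand{\EZ}{\operatorname{EZ}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Gromov Norm of a Product of Surfaces]{A Short Computation of the Gromov Norm of a Product of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the product of two closed orientable surfaces of genera $g,h\ge1$ has Gromov norm $24(g-1)(h-1)$. This value is due to Bucher-Karlsson, and it sharpens the upper bound $52(g-1)(h-1)$ of Bowen, De Loera, Develin and Santos. We build nearly optimal cycles directly from five points on a circle, using neither bounded cohomology nor triangulations of polytopes.
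\end{abstract}

\maketitle

\section{Introduction}

The \emph{Gromov norm}, or \emph{simplicial volume}, $\|M\|$ of a closed oriented manifold measures how many singular simplices, counted with real weights, it takes to represent its fundamental class \cite{Gro}. Gromov and Thurston computed it for hyperbolic manifolds \cite{Gro,Thu}. For the surface $\Sigma_g$ of genus $g\ge1$ it is $4(g-1)$.

Bowen, De Loera, Develin and Santos \cite{BDDS} studied $\Sigma_g\times\Sigma_h$ by comparing it with the product $P(n,m)$ of an $n$-gon and an $m$-gon. Their main result is
\begin{equation}\label{eq:52}
\|\Sigma_g\times\Sigma_h\|\le 52(g-1)(h-1).
\end{equation}
They also stated the lower bound $32(g-1)(h-1)$, which is false and is withdrawn in their erratum. The exact value was found by Bucher-Karlsson \cite{BK1}, and our purpose is to give a simple proof of it.

\begin{thm}\label{main}
For all $g,h\ge1$,
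\[
\|\Sigma_g\times\Sigma_h\|=24(g-1)(h-1).
\]
\end{thm}

The upper bound, which contains \eqref{eq:52}, is proved in Sections~\ref{sec:smear} and~\ref{sec:upper}, and the lower bound in Section~\ref{sec:lower}. In Section~\ref{sec:poly} we deduce the comparison theorem of \cite{BDDS} in its corrected form. Here $\|P\|$ is the polytopal Gromov norm, which is defined using affine chains.

\begin{cor}\label{poly}
For all $g,h\ge2$,
\[
\frac{\|\Sigma_g\times\Sigma_h\|}{(g-1)(h-1)}
\le 16\lim_{n,m\to\infty}\frac{\|P(n,m)\|}{nm}
=16\inf_{n,m\ge3}\frac{\|P(n,m)\|}{(n-2)(m-2)}.
\]
\end{cor}

The denominator in the infimum is that of \cite[Lemma 2.4]{BDDS}. The denominator $nm$ printed in \cite[Theorem 1.1]{BDDS} cannot be used there, since $\|P(3,3)\|\le6$.

Let us place the proof among the earlier ones. In \cite{BDDS}, inequality \eqref{eq:52} comes from gluing thirteen families of simplices into a cover of $P(m,m)$. We do not need this construction or the other numerical estimates of that paper for polygons, and we do not reprove them. The proof in \cite{BK1} goes through the van Est isomorphism, the cohomological form of the proportionality principle, and resolutions for continuous bounded cohomology. It also requires showing that the comparison map for the isometry group of $\H^2\times\H^2$ is an isomorphism in degree four. Heuer and L\"oh \cite{HL} build on that proof to treat products of other classes of degree two.

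We take from \cite{BK1} the alternated product cocycle, the constant $2/3$, and the extremal configuration, a pentagon paired with a pentagram, together with the symmetries of its faces. Smearing is due to Thurston \cite{Thu}, and it is combined with snapping to a discrete set in \cite{BDDS}. Averaging over amenable groups goes back to Gromov \cite{Gro}, and the use of controlled fillings of small boundaries to Matsumoto and Morita \cite{MM}.

Two steps are new here. First, we smear the extremal configuration into a finite chain with small boundary, and observe that its Alexander--Whitney image is \emph{exactly} a cycle. The Eilenberg--Zilber homotopy then closes up the chain at negligible cost, and this replaces all of the cohomological machinery. Second, a sum of squares replaces the case analysis behind the bound $2/3$. Besides plane hyperbolic geometry and standard singular homology, we use only Haar measure and the existence of F\o lner sets in solvable groups.

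\section{Smearing on a surface}\label{sec:smear}

We write $C_k(X)$ for the real singular $k$-chains of $X$, with the norm $\|\sum r_\sigma\sigma\|=\sum|r_\sigma|$, and $d_i$ for the $i$-th face map. Thus $\|M\|$ is the infimum of the norms of the cycles representing $[M]$. If $g=1$ or $h=1$, then $\Sigma_g\times\Sigma_h$ has a self-map of degree two and its norm is zero. From now on $g,h\ge2$.

Let $G$ be the full isometry group of $\H^2$, let $\eps\colon G\to\{\pm1\}$ be its orientation character, and write $\Sigma_g=\Gamma\backslash\H^2$ with $\Gamma\subset\ker\eps$. Let $A(x_0,x_1,x_2)\in[-\pi,\pi]$ be the signed area of a geodesic triangle. It tends to $\pm\pi$ when the vertices tend to three distinct ideal points. For a singular triangle $\sigma$ in $\Sigma_g$, let $a_g(\sigma)$ be the value of $A/\pi$ on the vertices of a lift of $\sigma$. Then $a_g$ is a cocycle, $|a_g|\le1$, and $a_g([\Sigma_g])=4(g-1)$ by Gauss--Bonnet.

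Fix $p\in\H^2$ and a bounded Borel set $D$ meeting each $\Gamma$-orbit exactly once. Define the $\Gamma$-equivariant map $q\colon\H^2\to\Gamma p$ by $q(\gamma D)=\{\gamma p\}$. For a tuple $x=(x_0,\dots,x_k)$ in $\H^2$, let $\langle x\rangle$ be the projection to $\Sigma_g$ of the straight simplex with vertices $qx_0,\dots,qx_k$. (A straight simplex is the radial projection to the hyperboloid of an affine simplex in Minkowski space.) Set
\[
S_g(x)=\int_{\Gamma\backslash G}\eps(f)\,\langle fx\rangle\,df\ \in\ C_k(\Sigma_g),
\]
where $df$ is the $G$-invariant probability measure. This is a finite chain: the tuples $qfx$ have uniformly bounded diameter and lie in $\Gamma p$, so they fall into finitely many $\Gamma$-orbits.

\begin{lem}\label{smear}
Let $x=(x_0,\dots,x_k)$.
\begin{enumerate}
\item $\|S_g(x)\|\le1$, and $d_iS_g(x)=S_g(x_0,\dots,\widehat{x_i},\dots,x_k)$.
\item $S_g(sx)=\eps(s)S_g(x)$ for every $s\in G$.
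\item If $k\le1$, then $S_g(x)=0$.
\item If $k=2$, then $S_g(x)$ is a cycle in the class $\dfrac{A(x)/\pi}{4(g-1)}\,[\Sigma_g]$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate, and (2) is the invariance of $df$. Any two points are fixed by some reflection, so (2) implies (3). Hence $S_g(x)$ is a cycle when $k=2$.

To find its class, let $\beta(y,y')$ be the signed area of the geodesic quadrilateral $y,y',qy',qy$. This function is bounded, Borel and $\Gamma$-invariant. For every triple $y$, Stokes' theorem gives
\[
A(y)-A(qy)=\beta(y_0,y_1)+\beta(y_1,y_2)+\beta(y_2,y_0).
\]
Put $y=fx$, multiply by $\eps(f)$ and integrate. Each term on the right integrates to zero, since a reflection fixing its two points changes the sign of the integral. As $\eps(f)A(fx)=A(x)$, we are left with $A(x)=\pi\,a_g(S_g(x))$.
\end{proof}

We extend $S_g$ multilinearly to finitely supported signed measures on $\H^2$, so that $\|S_g(\mu_0,\dots,\mu_k)\|\le\prod\|\mu_i\|$ for the $\ell^1$-norms. Lemma~\ref{smear} remains true for tuples of probability measures, with $A$ replaced by its mean value $A(\mu_0,\mu_1,\mu_2)$.

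\section{A Small Cycle in $\Sigma_g\times\Sigma_h$}\label{sec:upper}

In this section we prove that $\|\Sigma_g\times\Sigma_h\|\le24(g-1)(h-1)$. We first collect three lemmas.

A singular simplex in $X\times Y$ is a pair $(\sigma,\sigma')$ of singular simplices of the same dimension. Extending this notation bilinearly, we have $\|(c,c')\|=\|c\|\,\|c'\|$ and $d_i(c,c')=(d_ic,d_ic')$. Recall the Alexander--Whitney map
\[
\AW(\sigma,\sigma')=\sum_{j=0}^k\sigma|_{[0,\dots,j]}\otimes\sigma'|_{[j,\dots,k]}
\]
and the shuffle map $\EZ\colon C_*(X)\otimes C_*(Y)\to C_*(X\times Y)$, which induces the cross product. The Eilenberg--Zilber theorem \cite[VI.12]{Dol} provides a chain homotopy $H$, natural in $X$ and $Y$, such that $\mathrm{id}-\EZ\AW=\partial H+H\partial$.

\begin{lem}\label{close}
There is a universal constant $K$ with the following property. If $z\in C_4(X\times Y)$ and $\AW(z)$ is a cycle, then $\EZ\AW(z)$ is homologous to a cycle of norm at most $\|z\|+K\|\partial z\|$.
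\end{lem}

\begin{proof}
Let $\iota$ be the diagonal simplex of $\Delta^3\times\Delta^3$ and put $K=\|H\iota\|$. Naturality gives $H(\sigma,\sigma')=(\sigma\times\sigma')_*H\iota$, so $H$ has norm at most $K$ in degree three. The required cycle is $z-H\partial z=\EZ\AW(z)+\partial Hz$.
\end{proof}

Let $\xi_i$, $i\in\Z/5$, be the vertices of a regular ideal pentagon in the disc model, in positive cyclic order. The next lemma replaces them by finite measures that respect, approximately, any given finite set of symmetries.

\begin{lem}\label{folner}
Let $F\subset G$ be finite and $\delta>0$. There are finitely supported probability measures $\mu_i$ on $\H^2$, with $\mu_i$ supported within Euclidean distance $\delta$ of $\xi_i$, such that
\[
\|s\mu_i-\mu_j\|\le\delta\qquad\text{whenever } s\in F\text{ and } s\xi_i=\xi_j.
\]
\end{lem}

\begin{proof}
Choose $r_i\in G$ with $r_i\xi_0=\xi_i$. The finitely many elements $b=r_j^{-1}sr_i$, with $s\in F$ and $s\xi_i=\xi_j$, lie in the stabilizer $B$ of $\xi_0$. This is the affine group of the real line. It is solvable, hence amenable as a discrete group. By F\o lner's criterion \cite{Fol}, there is a nonempty finite set $E\subset B$ with $|bE\,\triangle\,E|\le\delta|E|$ for all these $b$.

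For $o\in\H^2$, let $\mu_i$ be the image of the uniform probability measure on $E$ under $e\mapsto r_ieo$. Since $sr_i=r_jb$, the stated inequalities hold for every $o$. As $o\to\xi_0$, each of the finitely many points $r_ieo$ tends to $\xi_i$, so it suffices to take $o$ close to $\xi_0$.
\end{proof}

For alternating functions $u,v$ on triples from $\Z/5=\{0,\dots,4\}$, define
\begin{equation}\label{eq:theta}
\theta(u,v)=\frac1{120}\sum_{\rho}\sgn(\rho)\,u(\rho_0,\rho_1,\rho_2)\,v(\rho_2,\rho_3,\rho_4),
\end{equation}
where $\rho$ runs over all permutations of $\Z/5$. Put $w(l,m)=\sum_iv(i,l,m)$. Averaging \eqref{eq:theta} over cyclic permutations of $\rho_0,\rho_1,\rho_2$ replaces its last factor by $w(\rho_3,\rho_4)/3$. The summand then depends only on the set $\{\rho_3,\rho_4\}$, and so
\begin{equation}\label{eq:ten}
\theta(u,v)=\frac1{30}\sum_{l<m}\sgn(i,j,k,l,m)\,u(i,j,k)\,w(l,m),
\end{equation}
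where $i<j<k$ are the three remaining indices.

\begin{lem}\label{star}
Let $u_0(i,j,k)\in\{0,\pm1\}$ be the cyclic orientation of $(\xi_i,\xi_j,\xi_k)$, and let $v_0(i,j,k)=u_0(2i,2j,2k)$. Then $\theta(u_0,v_0)=2/3$.
\end{lem}

\begin{proof}
The shift $i\mapsto i+1$ is even and preserves $u_0$ and $v_0$. Hence the ten terms of \eqref{eq:ten} are five copies of the term for $(3,4)$ and five of the term for $(2,4)$. These two terms are
\begin{align*}
w(3,4)&=u_0(0,1,3)+u_0(2,1,3)+u_0(4,1,3)=1,\\
-w(2,4)&=-u_0(0,4,3)-u_0(2,4,3)-u_0(1,4,3)=3.
\end{align*}
Thus $\theta(u_0,v_0)=(5+15)/30$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
For $m\in\Z/5$, let $\tau_m$ be the even permutation that fixes $m$, exchanges $m+1$ with $m+3$, and exchanges $m+2$ with $m+4$. The geodesics $\xi_{m+1}\xi_{m+3}$ and $\xi_{m+2}\xi_{m+4}$ cross. Let $s_m$ be the half-turn about their common point. Doubling the indices turns them into $\xi_{2m+2}\xi_{2m+1}$ and $\xi_{2m+4}\xi_{2m+3}$, which are ultraparallel. Let $t_m$ be the reflection in their common perpendicular. Then, for $i\ne m$,
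\begin{equation}\label{eq:sym}
s_m\xi_i=\xi_{\tau_m(i)},\qquad t_m\xi_{2i}=\xi_{2\tau_m(i)},\qquad \eps(s_m)=1,\quad \eps(t_m)=-1.
\end{equation}
Apply Lemma~\ref{folner} to these ten isometries and some $\delta>0$. Define chains in $\Sigma_g\times\Sigma_h$ by
\begin{align*}
[i_0,\dots,i_k]&=\bigl(S_g(\mu_{i_0},\dots,\mu_{i_k}),\ S_h(\mu_{2i_0},\dots,\mu_{2i_k})\bigr),\\
z&=\frac1{120}\sum_\rho\sgn(\rho)\,[\rho_0,\dots,\rho_4].
\end{align*}
Clearly $\|z\|\le1$.

\smallskip
\emph{The boundary of $z$ is small.} By antisymmetry the five faces contribute equally, so
\[
\partial z=\frac1{24}\sum_\rho\sgn(\rho)\,[\rho_1,\dots,\rho_4].
\]
Pair each $\rho$ with $\tau_m\circ\rho$, where $m=\rho_0$. This splits the permutations into $60$ pairs, and the two members of a pair have the same sign. Let $(b,b')$ and $(c,c')$ be the chains $[\rho_1,\dots,\rho_4]$ of the two members. By \eqref{eq:sym}, the four measures defining $c$ are each within $\delta$ of the $s_m$-images of those defining $b$. The same holds for $c'$ and $b'$, with $t_m$ in place of $s_m$. Lemma~\ref{smear}(2) and multilinearity give $\|c-b\|\le4\delta$ and $\|c'+b'\|\le4\delta$. Therefore
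\[
\|(b,b')+(c,c')\|=\|(c-b,c')+(b,c'+b')\|\le8\delta,
\]
and $\|\partial z\|\le60\cdot8\delta/24=20\delta$.

\smallskip
\emph{The chain $\AW(z)$ is a cycle.} In each of its terms, the dimensions of the two factors add up to four. By Lemma~\ref{smear}(1) and (3), only the terms of bidegree $(2,2)$ survive:
\[
\AW(z)=\frac1{120}\sum_\rho\sgn(\rho)\,S_g(\mu_{\rho_0},\mu_{\rho_1},\mu_{\rho_2})\otimes S_h(\mu_{2\rho_2},\mu_{2\rho_3},\mu_{2\rho_4}).
\]
By Lemma~\ref{smear}(4), each factor is a cycle, and $\EZ\AW(z)$ represents
\[
\frac{\theta(u,v)}{16(g-1)(h-1)}\,[\Sigma_g\times\Sigma_h],
\]
where $u(i,j,k)=A(\mu_i,\mu_j,\mu_k)/\pi$ and $v(i,j,k)=u(2i,2j,2k)$.

\smallskip
Lemma~\ref{close} now yields
\[
|\theta(u,v)|\cdot\|\Sigma_g\times\Sigma_h\|\le16(g-1)(h-1)(1+20K\delta).
\]
As $\delta\to0$ we have $u\to u_0$ and $v\to v_0$, so $\theta(u,v)\to2/3$ by Lemma~\ref{star}. This proves the bound.
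\end{proof}

\section{A Lower Bound for the Gromov norm}\label{sec:lower}

We now show that the value in Lemma~\ref{star} is the largest possible.

\begin{lem}\label{bound}
If $u,v$ are alternating and $|u|,|v|\le1$, then $|\theta(u,v)|\le2/3$.
\end{lem}

\begin{proof}
By convexity we may assume that $v=\pm1$ on all triples of distinct indices. Each of the ten numbers $w(l,m)$, $l<m$, is then $\pm1$ or $\pm3$, so it satisfies $|w|=(w^2+3)/4$.

Regard $v$ as an element of $\Lambda^3\R^5$, of squared Euclidean length $10$. Then $w\in\Lambda^2\R^5$ is the contraction of $v$ with the vector $(1,1,1,1,1)$, of squared length $5$. Contraction with a unit vector does not increase length, so $\sum_{l<m}w(l,m)^2\le50$. By \eqref{eq:ten},
\[
30\,|\theta(u,v)|\le\sum_{l<m}|w(l,m)|\le\frac{50+30}4=20.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Replacing a singular simplex by the signed average of its vertex reorderings defines a chain map, which is naturally chain homotopic to the identity (see \cite[Appendix B]{FM}). Let $\Theta$ be the composite of this map with the cross product cocycle $a_g\times a_h$. Then $\Theta$ is a cocycle with
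\[
\Theta([\Sigma_g\times\Sigma_h])=16(g-1)(h-1).
\]
Its value on a simplex $(\sigma,\sigma')$ is $\theta(u,v)$, where $u(i,j,k)=a_g(\sigma|_{[i,j,k]})$ and $v(i,j,k)=a_h(\sigma'|_{[i,j,k]})$. By Lemma~\ref{bound}, $|\Theta|\le2/3$. So every fundamental cycle has norm at least $\frac32\cdot16(g-1)(h-1)$.
\end{proof}

\section{Products of polygons}\label{sec:poly}

The \emph{polytopal Gromov norm} $\|P\|$ of a convex polytope is the infimum of the norms of the affine relative cycles representing $[P,\partial P]$. Corollary~\ref{poly} follows from Theorem~\ref{main} and the two lemmas below. The idea of applying $\Theta$ to polygons is from \cite{BK2}, where stronger bounds are obtained. The second lemma and its proof are those of \cite[Lemma 2.4]{BDDS}, included for completeness.

For a polygon $Q$, choose a map $r$ sending each point to a vertex of the smallest face that contains it.

\begin{lem}
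$\|P(n,m)\|\ge\frac32(n-2)(m-2)$.
\end{lem}

\begin{proof}
For an affine triangle with vertices $x_0,x_1,x_2$ in an $n$-gon $Q$, let $a_Q\in\{0,\pm1\}$ be the cyclic orientation of $(rx_0,rx_1,rx_2)$. This is an alternating cocycle that vanishes on triangles contained in $\partial Q$. Triangulating by diagonals shows that $a_Q([Q,\partial Q])=n-2$.

Form $\Theta$ from the cocycles of the two polygons, as in Section~\ref{sec:lower}. It is a relative cocycle, since the reordering map and its homotopy preserve every facet. It takes the value $(n-2)(m-2)$ on the fundamental class, and $|\Theta|\le2/3$ by Lemma~\ref{bound}.
\end{proof}

\begin{lem}
$\displaystyle\lim_{n,m\to\infty}\frac{\|P(n,m)\|}{nm}=\inf_{j,k\ge3}\frac{\|P(j,k)\|}{(j-2)(k-2)}$.
\end{lem}

\begin{proof}
Applying $r$ in both coordinates to the vertices of all simplices preserves faces and the fundamental class, and does not increase norms. We may therefore regard simplices as tuples of vertices of the polytope. Contracting an edge of one polygon then shows that $\|P(n,m)\|$ is nondecreasing in $n$ and $m$.

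Suppose that $n-2=a(j-2)$ and $m-2=b(k-2)$. Cut the $n$-gon along diagonals into $a$ polygons with $j$ sides. Their adjacency graph is a tree, so we can identify each of them combinatorially with a fixed $j$-gon, in such a way that the identifications of neighbours agree on the common diagonal. Neighbours then receive opposite orientations. Do the same for the $m$-gon.

Copy a fundamental cycle $c$ of $P(j,k)$ into each of the $ab$ product cells, with the sign given by the orientation. Write $\partial c$ as a sum of chains, one in each facet. The two copies on any interior wall cancel, so we obtain a fundamental cycle of $P(n,m)$ of norm at most $ab\|c\|$. By monotonicity, for all $n,m\ge3$,
\[
\|P(n,m)\|\le\Bigl\lceil\frac{n-2}{j-2}\Bigr\rceil\Bigl\lceil\frac{m-2}{k-2}\Bigr\rceil\,\|P(j,k)\|.
\]
Thus the upper limit is at most the infimum. The lower limit is at least the infimum because $(n-2)(m-2)/nm\to1$.
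\end{proof}

\begin{rem}
By the proportionality principle \cite{Gro,Thu}, the ratio of Gromov norm to volume depends only on the Riemannian universal cover. Theorem~\ref{main} therefore also gives the general formula $\|M\|=\frac{3}{2\pi^2}\operatorname{vol}(M)$ of \cite{BK1} for closed oriented manifolds covered by $\H^2\times\H^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDDS} L.~Bowen, J.~A.~De Loera, M.~Develin and F.~Santos, \emph{The Gromov norm of the product of two surfaces}, Topology \textbf{44} (2005), 321--339. Version with erratum: arXiv:math/0407176.

\bibitem{BK1} M.~Bucher-Karlsson, \emph{The simplicial volume of closed manifolds covered by $\H^2\times\H^2$}, J. Topol. \textbf{1} (2008), 584--602.

\bibitem{BK2} M.~Bucher-Karlsson, \emph{On minimal triangulations of products of convex polygons}, Discrete Comput. Geom. \textbf{41} (2009), 328--347.

\bibitem{Dol} A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

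\bibitem{Fol} E.~F\o lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{FM} K.~Fujiwara and J.~F.~Manning, \emph{Simplicial volume and fillings of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 2237--2264.

\bibitem{Gro} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem{HL} N.~Heuer and C.~L\"oh, \emph{The spectrum of simplicial volume}, Invent. Math. \textbf{223} (2021), 103--148.

\bibitem{MM} S.~Matsumoto and S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. \textbf{94} (1985), 539--544.

\bibitem{Thu} W.~P.~Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979, Chapter 6.

\end{thebibliography}

\end{document}
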